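# A short proof of the Héthelyi–Szőke–Zalesski theorem on $Qd(p)$ in finite simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime. Héthelyi, Szőke and Zalesski proved that a finite simple group involves $Qd(p)$ exactly when it is not $p$-stable. They also proved that, with one exception, it then contains $Qd(p)$ or a central extension of $Qd(p)$ by a group of order $p$. Most of their proof is a family-by-family study of groups of Lie type in characteristic different from $p$. We replace that study by one centraliser argument for $p\ge5$ and a few subgroup inclusions for $p=3$, and give a complete proof of the theorem.

## 1. Introduction

Throughout, $p$ is an odd prime, $V=\mathbb F_p^2$ and $Qd(p)=V\rtimes SL_2(p)$. A finite group $G$ *involves* $Qd(p)$ if $H/K\cong Qd(p)$ for some $K\trianglelefteq H\le G$. Following [6, 9], $G$ is *$p$-stable* if, for every $p$-subgroup $Q$ and every $x\in N_G(Q)$,
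$$[Q,x,x]=1\quad\Longrightarrow\quad xC_G(Q)\in O_p\big(N_G(Q)/C_G(Q)\big).$$

**Theorem** (Héthelyi–Szőke–Zalesski [9]). *For a finite simple group $G$ the following are equivalent.*

- **(a)** *$G$ involves $Qd(p)$.*
- **(b)** *$G$ is not $p$-stable.*
- **(c)** *$G$ contains $Qd(p)$ or a central extension of $Qd(p)$ by a group of order $p$; or $G=He$, $p=3$, and $G$ has a subgroup $H$ with a normal Klein four-group $K$ such that $H/K\cong Qd(3)$.*

*These conditions fail exactly when the Sylow $p$-subgroups of $G$ are abelian or $G$ is one of the following:*

- *$U_3(p^a)$, for any $p$;*
- *${}^2G_2(q)$, $J_2$, $J_3$, or $G_2(q)$ with $q\equiv\pm2,\pm4\pmod 9$, for $p=3$;*
- *$HS$, $McL$, $Co_2$ or $Co_3$, for $p=5$;*
- *$J_4$, for $p=11$.*

The equivalence is Theorem 1 of [9], and the list collects results from Sections 2–4 there.

**Previous work.** Glauberman proved that (b) implies (a) for every finite group. The difficult implication is (a)⇒(c), and the proof in [9] is the only one I know. For groups of Lie type in characteristic different from $p$, it takes more than twenty lemmas and propositions. It determines when the Sylow $p$-subgroups are abelian, separately for linear, unitary, symplectic, orthogonal and exceptional groups, in terms of the order of $q$ modulo $p$. It then constructs a subgroup in each remaining case. Its inputs include Weir's description of the Sylow subgroups of classical groups and the Liebeck–Saxl–Seitz tables of subgroups of maximal rank.

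**What is new.** Only the proof is new. There are three simplifications.

1. For $p\ge5$, Proposition 4 treats all groups of Lie type in characteristic different from $p$ at once. If a Sylow subgroup $P$ is non-abelian, the centraliser of an element of order $p$ in $P'\cap Z(P)$ supplies the required subgroup. We never need to know the structure of $P$, or when it is abelian.
2. For $p=3$, nearly all these groups are handled by the single subgroup $GL_3(q)$ or $GU_3(q)$.
3. One dimension count, Lemma 2(iii), settles the negative cases $G_2(q)$, $J_2$, $HS$, $McL$, $Co_2$ and $Co_3$.

Lemma 3 is the classical construction behind the Weil representation (see [4]). It is also used in [9], as is the map $g\mapsto g^{-1}F(g)$, and we prove it from scratch. Centralisers of $p$-elements and their components of type $A$ are familiar tools in block theory; see [2, 8]. Section 5 and most of the sporadic subgroups in Section 6 follow [9]. No result of [9] is assumed.

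**What is quoted.** Like [9], we use the classification of finite simple groups, standard orders and subgroups of groups of Lie type [11, 13], and Atlas data [1]. We also use three textbook facts on algebraic groups, stated in Section 3, and the following result.

**Glauberman's lemma.** *A finite group that does not involve $Qd(p)$ is $p$-stable.*

This is [5, Lemma 6.3], applied to the subgroups $N_G(Q)$. See also [3, 6].

We write $GL_n^\epsilon$, $SL_n^\epsilon$, $L_n^\epsilon$ for the linear groups if $\epsilon=1$ and for the unitary groups if $\epsilon=-1$.

## 2. Three elementary lemmas

Call a finite group **free** if it does not involve $Qd(p)$. Call it **good** if it has a subgroup $H$ such that $H/Z\cong Qd(p)$ for some $Z\le Z(H)$ of order $1$ or $p$.

Sections of free groups are free. Since $Qd(p)$ has trivial centre, $Z=Z(H)$ in the definition of a good group. This gives the following rule, which we use without comment:

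> If $X$ is good and there is a homomorphism $X\to Y$ with central kernel, then $Y$ is good.

Suppose that $H/K\cong Qd(p)$, and let $Q$ be a Sylow $p$-subgroup of the preimage of $V$ in $H$. By the Frattini argument,
$$Q\text{ maps onto }V,\qquad N_H(Q)\text{ maps onto }Qd(p).\tag{1}$$

**Lemma 1.** *Let $K\trianglelefteq H\le G$ with $H/K\cong Qd(p)$. If $K$ is central in $H$ or is a $p'$-group, then $G$ is not $p$-stable.*

*Proof.* Take $Q$ as in (1). Choose $x,t\in N_H(Q)$ mapping to a transvection and to $-1$ in $SL_2(p)$, respectively. Let $u\in[Q,x]$ and put $c=[u,x]$. Since $[V,x,x]=1$, we have $c\in Q\cap K$.

If $K$ is a $p'$-group, then $c=1$. If $K$ is central, then $u^t\in u^{-1}K$ and $x^t\in xK$ give
$$c=c^t=[u^{-1},x]=c^{-1},$$
and again $c=1$. So $[Q,x,x]=1$.

The $N_H(Q)$-conjugates of $x$ generate a group inducing $SL_2(p)$ on $Q/(Q\cap K)\cong V$. Hence they do not generate a $p$-group modulo $C_G(Q)$. ∎

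**Lemma 2.** *Let $P$ be a Sylow $p$-subgroup of a finite group $G$. Then $G$ is free in each of the following cases.*

- (i) *$P$ is abelian.*
- (ii) *Distinct Sylow $p$-subgroups of $G$ intersect trivially.*
- (iii) *$|P|=p^3$, and there are $1\ne z\in Z(P)$ and a finite-dimensional $G$-module $W$, over an algebraically closed field of characteristic not $p$, such that $\dim W>(p+1)\dim C_W(z)$.*

*Proof.* The Sylow $p$-subgroups of $Qd(p)$ have order $p^3$ and are neither abelian nor normal. This gives (i). For the other cases, suppose that $H/K\cong Qd(p)$ and take $Q$ as in (1). After conjugating $H$, we may assume that $P\cap H$ is a Sylow $p$-subgroup of $H$ containing $Q$.

In case (ii), $N_H(Q)\le N_G(P)$. So $N_H(Q)$ has a normal Sylow $p$-subgroup, contrary to (1).

In case (iii), $K$ is a $p'$-group and $P\le H$. Thus $Q\cong V$, and $z\in Q$ because $V$ is self-centralising in $Qd(p)$. By (1), all $p+1$ subgroups of order $p$ in $Q$ are conjugate to $\langle z\rangle$. Now $W$ is a sum of one-dimensional $Q$-modules, each centralised by one of these subgroups. Hence $\dim W\le(p+1)\dim C_W(z)$, a contradiction. ∎

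**Lemma 3.** *Let $r$ be a prime power and $\epsilon=\pm1$, with $p\mid r-\epsilon$.*

- (i) *If $p\ge5$, then $SL_p^\epsilon(r)$ is good.*
- (ii) *If $p=3$, then $GL_3^\epsilon(r)$ is good. If also $9\mid r-\epsilon$, then $SL_3^\epsilon(r)$ is good.*

*Proof.* Let $k=\overline{\mathbb F}_r$. Let $F$ act on $GL_p(k)$ by raising entries to the $r$th power, followed by inverse transpose if $\epsilon=-1$. Its group of fixed points is $GL_p^\epsilon(r)$.

Choose $\omega\in k^\times$ of order $p$. On the standard basis $e_i$ ($i\in\mathbb Z/p$), define
$$ae_i=\omega^ie_i,\qquad be_i=e_{i+1}.$$
Then $a^p=b^p=1$ and $ab=\omega ba$. So $E=\langle a,b\rangle\le SL_p(k)$ is extraspecial of order $p^3$ and exponent $p$, with centre $Z=\langle\omega I\rangle$. It is fixed elementwise by $F$, and only scalar matrices centralise it.

The group $C_{\operatorname{Aut}(E)}(Z)$ is isomorphic to $Qd(p)$. To see this, write $E=V\times\mathbb F_p$ with multiplication
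$$(u,s)(v,t)=\big(u+v,\ s+t+\tfrac12\det(u,v)\big).$$
An automorphism centralising $Z$ preserves commutators, so it acts on $V$ with determinant $1$. The kernel of this action is $\operatorname{Hom}(V,\mathbb F_p)\cong V$. The group $SL_2(p)$, acting on the first coordinate, is a complement.

Each of these automorphisms is induced by a matrix. Indeed, the images $a',b'$ of $a,b$ satisfy the same relations, so $b'$ permutes the eigenspaces of $a'$ cyclically. Choose $e\neq0$ with $a'e=e$. In the basis $(b')^ie$, the matrices of $a',b'$ are $a,b$. The change of basis can be scaled to have determinant $1$. Therefore
$$N=N_{SL_p(k)}(E)\quad\text{satisfies}\quad N/Z\cong Qd(p).$$

For $g\in N$, the elements $g$ and $F(g)$ act in the same way on $E$. So $g\mapsto g^{-1}F(g)$ takes values in $Z$ and is a homomorphism. Hence $F$ fixes $N'$ elementwise. Note that $Z=E'\le N'$. If $p\ge5$, then $Qd(p)$ is perfect, so $N=N'\le SL_p^\epsilon(r)$. This proves (i).

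Let $p=3$. Then $N'/Z\cong V\rtimes Q_8$ has index $3$ in $N/Z$. The matrix $d=\operatorname{diag}(\omega,1,1)$ has order $3$ and is fixed by $F$. It commutes with $a$, and $dbd^{-1}=\omega ab$. So it normalises $E$ and induces a transvection on $E/Z$. Choosing $\theta\in k$ with $\theta^3=\omega$, we get
$$N=N'\langle\theta^{-1}d\rangle.$$
The subgroup $H=N'\langle d\rangle$ of $GL_3^\epsilon(r)$ has the same order as $N$ and the same image in $PGL_3(k)$. Hence $H/Z\cong Qd(3)$. If $9\mid r-\epsilon$, then $F$ also fixes $\theta I$, and so $N\le SL_3^\epsilon(r)$. ∎

**Reduction of the theorem.** Lemma 1 gives (c)⇒(b), and Glauberman's lemma gives (b)⇒(a). It remains to find the stated subgroup of $He$ for $p=3$, and to show that in every other case $G$ is good or free, the free cases being those listed.

Groups of prime order are free. The groups $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are treated as $A_6$, $U_3(3)$ and $L_2(8)$.

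## 3. Lie type in characteristic different from $p$, for $p\ge5$

We use the following facts about algebraic groups over $\overline{\mathbb F}_\ell$.

**(F1)** In a simply connected semisimple group, the centraliser of a semisimple element is connected and reductive [11, Theorems 14.2 and 14.16].

**(F2)** Let $\mathbf D$ be semisimple. Its simply connected cover $\pi:\widetilde{\mathbf D}\to\mathbf D$ has central kernel and maps the finite group $Z(\widetilde{\mathbf D})$ onto $Z(\mathbf D)$. A Steinberg endomorphism $F$ of $\mathbf D$ lifts to $\widetilde{\mathbf D}$ [12, 9.16]. The group $\widetilde{\mathbf D}$ is the direct product of its simple factors. Hence $\widetilde{\mathbf D}^F$ is isomorphic to a direct product of groups $\mathbf K^{F^m}$, with one simple factor $\mathbf K$ from each $F$-orbit and $m$ the length of that orbit.

**(F3)** Let $\mathbf K$ be simple and simply connected, with a Steinberg endomorphism $F$. Either $|Z(\mathbf K^F)|\le4$, or $\mathbf K^F\cong SL_n^\epsilon(r)$, whose centre has order $\gcd(n,r-\epsilon)$ [11, Chapter 24].

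**Proposition 4.** *Let $p\ge5$. Let $\mathbf G$ be a simply connected semisimple group in characteristic $\ell\ne p$, with a Steinberg endomorphism $F$. If a Sylow $p$-subgroup $P$ of $\mathbf G^F$ is non-abelian, then $\mathbf G^F$ is good.*

*Proof.* Choose $z$ of order $p$ in $P'\cap Z(P)$. Put
$$\mathbf C=C_{\mathbf G}(z),\qquad \mathbf D=[\mathbf C,\mathbf C].$$
By (F1), $\mathbf D$ is an $F$-stable semisimple group. Since $P\le\mathbf C$, we have $z\in P'\le\mathbf D$. So $z$ is an $F$-fixed element of order $p$ in $Z(\mathbf D)$.

Take $\pi:\widetilde{\mathbf D}\to\mathbf D$ as in (F2), and let $A$ be the Sylow $p$-subgroup of $Z(\widetilde{\mathbf D})$. The endomorphism $y\mapsto y^{-1}F(y)$ of the finite abelian group $\pi(A)$ kills $z$, so it is not surjective. The corresponding endomorphism of $A$ is therefore not surjective, and hence not injective. Thus $A^F\ne1$, and $p$ divides $|Z(\widetilde{\mathbf D}^F)|$.

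By (F2) and (F3), $\widetilde{\mathbf D}^F$ has a direct factor $SL_n^\epsilon(r)$ with $p\mid n$ and $p\mid r-\epsilon$. This factor contains $SL_p^\epsilon(r)$, which is good by Lemma 3. Finally, $\pi$ maps $\widetilde{\mathbf D}^F$ into $\mathbf G^F$ with central kernel. ∎

Apart from the Tits group, a simple group of Lie type has the form $\mathbf G^F/Z(\mathbf G^F)$ with $\mathbf G$ simple and simply connected. So for $p\ge5$ and $\ell\ne p$, it is good or has abelian Sylow $p$-subgroups. The Tits group has order $2^{11}\cdot3^3\cdot5^2\cdot13$, so its Sylow $p$-subgroups are abelian for $p\ge5$.

## 4. Lie type in characteristic different from $p$, for $p=3$

Let $G$ be defined over $\mathbb F_q$, and choose $\epsilon=\pm1$ with $q\equiv\epsilon\pmod3$.

**The general case.** The group $GL_3^\epsilon(q)$ is good by Lemma 3. So is $SL_3(3)$, whose vector stabiliser is $Qd(3)$. Each arrow below is a homomorphism with central kernel, so every group displayed is good.
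$$
\begin{aligned}
&GL_3^\epsilon(q)\to SL_4^\epsilon(q)\to SL_n^\epsilon(q)&&(n\ge4),\\
&SL_4^\epsilon(q)\to\Omega_6^\epsilon(q)\to\Omega_n(q)&&(n\ge7,\text{ any type}),\\
&GL_3^\epsilon(q)\to Sp_6(q)\to Sp_{2n}(q)&&(n\ge3),\\
&Sp_6(q)\to SL_n^{\pm}(q)&&(n\ge6),\\
&Sp_6(q)\to F_4(q),\quad SU_6(q)\to{}^2E_6(q),\quad SL_6(q)\to E_n(q)&&(n=6,7,8),\\
&GL_3^\epsilon(q)\to PGL_3^\epsilon(q)\to{}^3D_4(q),\\
&SL_3(3)\to{}^2F_4(2)'\to{}^2F_4(q).
\end{aligned}
$$

The first four lines are the natural maps between classical groups. In particular, $GL_3(q)\le Sp_6(q)$ stabilises two complementary totally isotropic subspaces, and $GU_3(q)\le Sp_6(q)$ preserves the trace of a skew-hermitian form. The fifth line comes from the Dynkin subdiagrams $C_3$, ${}^2A_5$ and $A_5$. In the sixth, $PGL_3^\epsilon(q)$ is the centraliser in ${}^3D_4(q)$ of an outer automorphism of order $3$; see [7, (9-1)] and [10]. For the last line see [1].

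**The small groups.** There remain
$$L_n^{-\epsilon}(q)\ \ (2\le n\le5),\qquad PSp_4(q),\qquad{}^2B_2(q),\qquad L_3^\epsilon(q),\qquad G_2(q).$$

Since ${}^2B_2(q)\le Sp_4(q)\le SL_4^\pm(q)$, the first three families are sections of $SL_5^{-\epsilon}(q)$. In that group, the subgroup $SL_2(q)\times SL_2(q)$ has index
$$q^8(q^2+1)(q^3+\epsilon)(q^5+\epsilon),$$
which is prime to $3$. The Sylow $3$-subgroups of $SL_2(q)$ are cyclic, so these three families have abelian Sylow $3$-subgroups.

The long roots give a subgroup $SL_3^\epsilon(q)\le G_2(q)$. So if $9\mid q-\epsilon$, both $L_3^\epsilon(q)$ and $G_2(q)$ are good by Lemma 3.

Suppose that $9\nmid q-\epsilon$, that is, $q\equiv\pm2,\pm4\pmod9$. The order formulas give
$$|L_3^\epsilon(q)|_3=9,\qquad |SL_3^\epsilon(q)|_3=|G_2(q)|_3=27.$$
Thus $L_3^\epsilon(q)$ has abelian Sylow $3$-subgroups. Also, a generator $z$ of $Z(SL_3^\epsilon(q))$ is central in a Sylow $3$-subgroup of $G_2(q)$.

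Let $W$ be the $7$-dimensional Weyl module for $G_2$ over $\overline{\mathbb F}_q$. Its composition factors for the long-root $SL_3$ are the natural module, its dual and the trivial module. Hence $\dim C_W(z)=1$. Since $7>4$, Lemma 2(iii) shows that $G_2(q)$ is free.

## 5. Alternating groups and Lie type in characteristic $p$

If $n<p^2$, then $A_n$ has abelian Sylow $p$-subgroups. The group $Qd(p)$ acts faithfully on the $p^2$ points of $V$ and is generated by elements of odd order. So $A_n$ is good for $n\ge p^2$.

Now let $q$ be a power of $p$. In the natural doubly transitive actions of $L_2(q)$, $U_3(q)$ and ${}^2G_2(q)$, each point stabiliser has a normal Sylow $p$-subgroup, which acts regularly on the other points. So these groups are free by Lemma 2(ii).

The stabiliser of a non-zero vector is $Qd(p)$ in $SL_3(p)$. In $Sp_4(p)$ it is $p^{1+2}{:}SL_2(p)$, a central extension of $Qd(p)$ by a group of order $p$. Hence $SL_3(q)$ and $PSp_4(q)$ are good. So is $U_n(q)$ for $n\ge4$, since $Sp_4(q)\le SU_n(q)$.

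Every other simple group of Lie type in characteristic $p$ receives a homomorphism from $SL_3(q)$ with central kernel, and so is good. For $G_2(q)\le{}^3D_4(q)$, use the long roots of $G_2$. In all other cases, use two nodes of the Dynkin diagram that are joined by a single bond and fixed by the twisting, if there is one.

## 6. Sporadic groups

All orders, subgroups and character values in this section are from [1]. By Lemma 2(i), we need only consider pairs $(G,p)$ with $p^3$ dividing $|G|$. Each such pair occurs below.

**Groups with an evident good subgroup.** The simple groups in the middle column are good by Sections 4 and 5. Each of the other entries contains $p^2{:}SL_2(p)$ or $p^{1+2}{:}SL_2(p)$ with the natural action.

| $p$ | Good subgroup | Groups containing it |
|---|---|---|
| 3 | $3^2{:}GL_2(3)$ | $M_{12}$ and its overgroups $M_{24}$, $J_4$, $Co_1$, $Co_3$, $Suz$, $Fi_{22}$, $Fi_{23}$, $Fi_{24}'$, $HN$, $\mathbb B$, $\mathbb M$ |
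| 3 | $U_4(3)$ | $McL$, $Co_2$ |
| 3 | ${}^2F_4(2)'$ | $Ru$ |
| 3 | $G_2(3)$ | $Th$ |
| 5 | $5^2{:}GL_2(5)$ | $Ru$; $Th$ and its overgroups $\mathbb B$, $\mathbb M$ |
| 5 | $5^{1+2}{:}GL_2(5)$ | $Co_1$ |
| 5 | $G_2(5)$ | $Ly$ |
| 7 | $7^2{:}SL_2(7)$ | $He$ and its overgroups $Fi_{24}'$, $\mathbb M$ |
| 7 | $L_3(7)$ | $O'N$ |
| 13 | $13^2{:}4L_2(13).2$ | $\mathbb M$ |

**Two more good groups.** The groups $SL_2(3)$ and $SL_2(5)$ have trivial Schur multipliers, and their abelianisations have orders $3$ and $1$. So central extensions of $SL_2(3)$ by $C_2$, and of $SL_2(5)$ by $C_5$, split.

For $p=3$, the group $Ly$ contains $2.A_{11}$. By this splitting, the preimage there of $Qd(3)\le A_{11}$ is $C_2\times Qd(3)$. So $Ly$ is good.

For $p=5$, the subgroup $5^2.5.5^2.4A_5$ of $HN$ contains a group $X=R.SL_2(5)$, where $R=5^2.5.5^2$ and $SL_2(5)$ acts naturally on the normal subgroup $5^2$. Let $t\in X$ be an involution. By the Frattini argument, $C_X(t)/C_R(t)\cong SL_2(5)$. The chief factors of $C_X(t)$ inside $C_R(t)$ are $\mathbb F_5A_5$-modules of dimension at most $2$, so they are central. Splitting them off one at a time gives a complement $SL_2(5)$. Together with the normal $5^2$ it generates $Qd(5)$. So $HN$ is good.

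**The free groups.**

- For $p=3$, the group $O'N$ has abelian Sylow subgroups, and $J_2\le G_2(4)$ is free by Section 4.
- For $p=5$, the groups $Co_2$ and $Co_3$ have Sylow subgroups of order $5^3$. Each has a complex character of degree $23$ with value $-2$ on the $5$-central class $5A$. The fixed space of such an element has dimension $(23-4\cdot2)/5=3$. As $23>6\cdot3$, both groups are free by Lemma 2(iii). So are their subgroups $HS$ and $McL$.
- For $(J_3,3)$, the maximal subgroups of order divisible by $p^3$ are $(3\times A_6){:}2$ and $3^2.3^{1+2}{:}8$. For $(J_4,11)$, they are $U_3(11){:}2$ and $11^{1+2}{:}(5\times2S_4)$. All four are free by Lemma 2(i) or (ii). So every maximal subgroup is free, and hence so is the simple group itself.

**The Held group for $p=3$.** The maximal subgroup $2^2.L_3(4){:}S_3$ of $He$ contains $2^2.PGL_3(4)$. The group $PGL_3(4)$ is good by Lemma 3. Its order is not divisible by $3^4$, so it contains $Qd(3)$ itself. The preimage of this subgroup is the extension required in (c).

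This completes the proof of the theorem. ∎

## Appendix. The Held group is a genuine exception

The theorem does not depend on this appendix. We show that $He$ is not good for $p=3$. Since $|He|_3=27$, it suffices to exclude a subgroup $H\cong Qd(3)$.

Let $L=2^2.L_3(4)$ be the quasisimple subgroup above and put $K=Z(L)$, so that $N_{He}(K)=L{:}S_3$. Let $Q\le L$ be the subgroup of order $9$ given by (1) for the extension just constructed.

*First, $H$ would force $Q_8\le L$.* The group $He$ has two classes of elements of order $3$, and a $3$-central element $z$ has centraliser $3.A_7$ [1]. As in Lemma 2(iii), all non-identity elements of $Q$ and of $O_3(H)$ are conjugate to $z$. We may assume that both groups contain $z$.

There are two classes of subgroups of order $3$ in $A_7$. Since $3.A_7$ contains a Sylow $3$-subgroup of $He$, the preimages of one class contain elements of order $3$ not conjugate to $z$. So $Q$ and $O_3(H)$ both belong to the other class, and we may assume that $Q=O_3(H)$.

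Centralisers of elements of order $3$ in $A_7$ are $3\times A_4$ or $3^2$. Hence $K$ is the unique Sylow $2$-subgroup of $C_{He}(Q)$, and $H\le L{:}S_3$. As $H$ is generated by $3$-elements, $Q_8\le H'\le L$.

*Second, $L$ has no subgroup $Q_8$.* A Sylow $2$-subgroup of $L$ is $S=AB$, where $A/K$ and $B/K$ are the two elementary abelian unipotent radicals of order $16$. They meet in $(S/K)'$, which has order $4$.

All involutions of $L_3(4)$ are conjugate, so all elements of $A\setminus K$ have the same square $c$. For $x,y,w\in A$ independent modulo $K$, this gives $c=[x,yw]=[x,y][x,w]=c^2$. Thus $c=1$ and $A$ is elementary abelian. The same holds for $B$.

By transfer, $K\le S'$. So $S'=A\cap B$ is central in $S$ and has order $16$. The commutator map
$$(A/S')\otimes_{\mathbb F_2}(B/S')\longrightarrow S'$$
is onto, and hence bijective. For $a\in A$ and $b\in B$ we have $(ab)^2=[a,b]$, and a non-zero pure tensor over $\mathbb F_2$ determines its two factors. So two elements of order $4$ in $S$ with the same square agree modulo $S'$, and therefore commute. This excludes $Q_8$. ∎

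## References

1. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985; with the updated subgroup lists in [13] and at brauer.maths.qmul.ac.uk/Atlas.
2. M. Cabanes and M. Enguehard, *Representation Theory of Finite Reductive Groups*, Cambridge University Press, 2004.
3. P. Flavell, On the Glauberman–Solomon theorem, arXiv:2607.26740.
4. P. Gérardin, Weil representations associated to finite fields, *J. Algebra* 46 (1977), 54–101.
5. G. Glauberman, A characteristic subgroup of a $p$-stable group, *Canad. J. Math.* 20 (1968), 1101–1135.
6. G. Glauberman, Global and local properties of finite groups, in *Finite Simple Groups*, Academic Press, 1971, 1–64.
7. D. Gorenstein and R. Lyons, *The local structure of finite groups of characteristic 2 type*, Mem. Amer. Math. Soc. 42 (1983), no. 276.
8. L. Héthelyi, R. Kessar, B. Külshammer and B. Sambale, Blocks with transitive fusion systems, arXiv:1410.5705.
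9. L. Héthelyi, M. Szőke and A. E. Zalesski, On $p$-stability in groups and fusion systems, *J. Algebra* 492 (2017), 253–297; arXiv:1701.02008. Numbering and comparisons refer to the January 2017 arXiv version.
10. P. B. Kleidman, The maximal subgroups of the Steinberg triality groups ${}^3D_4(q)$ and of their automorphism groups, *J. Algebra* 115 (1988), 182–199.
11. G. Malle and D. Testerman, *Linear Algebraic Groups and Finite Groups of Lie Type*, Cambridge University Press, 2011.
12. R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).
13. R. A. Wilson, *The Finite Simple Groups*, Springer, 2009.
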